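\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}

\begin{document}

\begin{center}{\Large\bf A direct proof of the moment criterion\\ for random discrete measures}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a random Radon measure $\eta$ on a locally compact Polish space. Under two growth bounds, Kondratiev, Kuna and Lytvynov found conditions on the moments of $\eta$ which hold exactly when $\eta$ is almost surely discrete. We give a short, self-contained proof of their theorem. Whether or not $\eta$ is discrete, the diagonal parts of its moment measures are the moments of $\eta(\{x\})$, with $x$ weighted by $\eta$ itself. Hence the positivity conditions of the theorem always hold, and its series of Hankel determinants is the reciprocal of the expected diffuse mass of $\eta$. One of the two growth bounds is not needed.
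\end{abstract}

\section{Introduction}

Throughout, $X$ is a locally compact Polish space and $\mathcal B_c(X)$ is the family of its relatively compact Borel subsets. We write $\mathbb M(X)$ for the set of nonnegative Radon measures on $X$, with the Borel $\sigma$-algebra of the vague topology. This $\sigma$-algebra is generated by the maps $\eta\mapsto\eta(\Lambda)$, $\Lambda\in\mathcal B_c(X)$, see \cite{Kallenberg}. The {\it cone of discrete measures} $\mathbb K(X)$ consists of those $\eta\in\mathbb M(X)$ that are countable, possibly empty, sums $\sum_i s_i\delta_{x_i}$ with $s_i>0$. The {\it diffuse part} $\eta_c$ of $\eta\in\mathbb M(X)$ is the restriction of $\eta$ to $\{x\mid\eta(\{x\})=0\}$. Since $\eta$ has at most countably many atoms,
\begin{equation}\label{cone}
\eta\in\mathbb K(X)\quad\Longleftrightarrow\quad\eta_c=0.
\end{equation}

By a {\it random measure} we mean a probability measure $\mu$ on $\mathbb M(X)$, and $\E$ stands for integration against $d\mu(\eta)$. If $\mu(\mathbb K(X))=1$, we call $\mu$ a {\it random discrete measure}. Kingman \cite{Kingman} showed that a random measure with independent values on disjoint sets is discrete apart from a deterministic summand. When there is no independence, one may look instead at the {\it moment measures}
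\[
M^{(n)}(B):=\E\,\eta^{\otimes n}(B),\qquad B\subset X^n\text{ Borel},\ n\in\mathbb N.
\]
If all of them are Radon measures, $\mu$ is said to have finite moments. Kondratiev, Kuna and Lytvynov \cite{KKL} answered the following question: {\it How can one tell from the measures $M^{(n)}$ whether $\mu$ is a random discrete measure?}

Their answer is phrased in terms of diagonals. For $\Lambda\subset X$, let $\Lambda^{(n)}_{\widehat0}$ be the set of points of $\Lambda^n$ with pairwise distinct coordinates. Let $\mathcal B_c(X^{(n)}_{\widehat0})$ be the family of Borel subsets of $X^{(n)}_{\widehat0}$ that are relatively compact in $X^n$. For $\Delta$ in this family and $i_1,\dots,i_n\in\mathbb N$, put
\[
M_{i_1,\dots,i_n}(\Delta):=M^{(i_1+\dots+i_n)}\Big(\big\{(\underbrace{x_1,\dots,x_1}_{i_1},\dots,\underbrace{x_n,\dots,x_n}_{i_n})\ \big|\ (x_1,\dots,x_n)\in\Delta\big\}\Big).
\]
With indices now in $\mathbb Z_+:=\{0,1,2,\dots\}$, put
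\[
\xi^\Delta_{i_1,\dots,i_n}:=\frac1{n!}\,M_{i_1+1,\dots,i_n+1}(\Delta),\qquad r^\Delta_i:=\xi^\Delta_{i,0,\dots,0}.
\]
To a sequence $r=(r_i)_{i\ge0}$ we attach the Hankel determinants
\[
D_k:=\det[r_{i+j}]_{i,j=0}^{k},\qquad H_k:=\det[r_{i+j+1}]_{i,j=0}^{k-1},\qquad D_{-1}=H_0:=1,
\]
and the series
\begin{equation}\label{series}
S(r):=\sum_{k=0}^\infty\frac{H_k^2}{D_{k-1}D_k}.
\end{equation}
We use the conventions $c/0:=\infty$ for $c>0$, $0/0:=0$ and $1/\infty:=0$.

Two {\it a priori} bounds are assumed in \cite{KKL}. We need only the first.
\begin{itemize}
\item[(C1)] Every $\Lambda\in\mathcal B_c(X)$ admits a constant $C_\Lambda>0$ with $M^{(n)}(\Lambda^n)\le C_\Lambda^n\,n!$ for all $n\in\mathbb N$.
\item[(C2)] There are constants $C'_\Lambda$, $\Lambda\in\mathcal B_c(X)$, with $M^{(n)}(\Lambda^{(n)}_{\widehat0})\le(C'_\Lambda)^n\,n!$ for all $n\in\mathbb N$, which tend to $0$ along every sequence of sets decreasing to $\varnothing$.
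\end{itemize}
Choose compact sets $\Lambda_1\subset\Lambda_2\subset\dotsb$ whose union is $X$.

\begin{theorem}\label{main}
Let $\mu$ be a random measure on $X$ whose moments are finite and obey {\rm(C1)}. Then $\mu(\mathbb K(X))=1$ if and only if the following two conditions hold.
\begin{itemize}
\item[\rm(i)] For all $n\in\mathbb N$, $\Delta\in\mathcal B_c(X^{(n)}_{\widehat0})$ and all finitely supported complex families $(z_{\mathbf i})_{\mathbf i\in\mathbb Z_+^n}$,
\begin{equation}\label{pos1}
\sum_{\mathbf i,\mathbf j}\xi^\Delta_{\mathbf i+\mathbf j}\,z_{\mathbf i}\overline{z_{\mathbf j}}\ge0.
\end{equation}
\item[\rm(ii)] For all $n,l\in\mathbb N$, the set $\Delta=(\Lambda_l)^{(n)}_{\widehat0}$ satisfies
\begin{equation}\label{pos2}
\sum_{i,j}r^\Delta_{i+j+1}\,z_i\overline{z_j}\ge0
\end{equation}
for all finitely supported complex sequences $(z_i)_{i\in\mathbb Z_+}$, and
\begin{equation}\label{div}
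S(r^\Delta)=\infty.
\end{equation}
\end{itemize}
Moreover, \eqref{pos1} and \eqref{pos2} hold whether or not $\mu$ is discrete, and it suffices to require \eqref{div} for $n=1$. In fact,
\begin{equation}\label{mass}
\E\,\eta_c(\Lambda)=\frac1{S(r^\Lambda)},\qquad\Lambda\in\mathcal B_c(X).
\end{equation}
\end{theorem}

With (C2) as an additional hypothesis, the equivalence is \cite[Theorem~1]{KKL}. There the series starts at $k=1$ and vanishing denominators are not discussed. If no denominator vanishes, our extra term $1/r_0^\Delta$ is finite, so \eqref{div} is exactly the condition of \cite{KKL}. The conventions above cover the remaining cases. These include simple point processes, for which \cite[Section~4]{KKL} also regards (ii) as satisfied.

The proof in \cite{KKL} is the only earlier one known to us, and most of it is devoted to sufficiency. It solves a family of multidimensional moment problems and assembles the solutions into a candidate correlation measure over $X\times(0,\infty)$. Combinatorial identities and polynomial approximation show that the existence theorem for point processes from \cite{LM} applies to this candidate. The result is a random discrete measure $\mu'$, which a uniqueness argument identifies with $\mu$. Methods for closed semi-algebraic sets of measures do not offer a shortcut, because $\mathbb K(X)$ is not closed, see the discussion in \cite{IK}.

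Our strategy is to work with the given $\mu$ throughout. Consider the measure
\[
\sigma_\Lambda(A):=\E\,\eta\big(\{x\in\Lambda\mid\eta(\{x\})\in A\}\big)
\]
on the {\it closed} half-line $[0,\infty)$. By Tonelli's theorem its moments are the numbers $r_i^\Lambda$, and by definition its mass at $0$ is $\E\,\eta_c(\Lambda)$. So all that is left is to read off the mass at $0$ from the moments of a measure on a half-line. We do this in Section~\ref{sec2} and prove Theorem~\ref{main} in Section~\ref{sec3}. Section~\ref{sec4} contains complements which the proof does not use.

The ingredients have a history. Proving discreteness by showing that $\eta(\{x\})>0$ at a point $x$ sampled from $\eta$ is a known device. See Berk and Savage \cite{BS} and Hjort \cite{Hjort} for the Dirichlet process, and James \cite[Section~3.4]{James} for further models. In particular, Hjort computes $\E\int\eta(\{x\})^\gamma\,d\eta(x)$ and lets $\gamma\downarrow0$. For a random probability measure, $\sigma_X$ is the structural distribution from the theory of exchangeable partitions, whose moments are known to be coincidence probabilities \cite[Chapter~2]{Pitman}. For discrete $\mu$, the measures of Section~\ref{sec3} are those of \cite[Theorem~2]{KKL}, and our proof of necessity is in substance the one given there. What we add is that these measures can be written down before $\mu$ is known to be discrete. This gives sufficiency by the same computation and removes the construction of $\mu'$.

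As an illustration, take the gamma measure on $\mathbb R^d$, whose pairs $(x_i,s_i)$ form a Poisson process of intensity $dx\,s^{-1}e^{-s}ds$. If $\Lambda$ has volume $v>0$, then $d\sigma_\Lambda=ve^{-s}ds$ and every term of \eqref{series} equals $1/v$. Adding $c\,dx$ to $\eta$, with $c>0$, alters only the first entry $r_0^\Lambda$ of the sequence $r^\Lambda$, and the series then converges to $1/(cv)$.

\section{Recovering the mass at zero}\label{sec2}

The formula below is classical for determinate moment problems, see \cite[Chapter~2]{A}. An exponential moment allows a direct proof, by the usual analyticity argument.

\begin{lemma}\label{atom}
Let $\sigma$ be a measure on $[0,\infty)$ with $\int e^{2\varepsilon s}\,d\sigma(s)<\infty$ for some $\varepsilon>0$, and let $r_i:=\int s^i\,d\sigma(s)$. Then $\sigma(\{0\})=1/S(r)$.
\end{lemma}

\begin{proof}
Write $a:=\sigma(\{0\})$ and $S:=S(r)$. If $\sigma=0$, the term $k=0$ of \eqref{series} is infinite and the claim holds. Otherwise, let $m\in\mathbb N\cup\{\infty\}$ be the number of points in the support of $\sigma$. For $0\le k<m$, the functions $1,s,\dots,s^k$ are linearly independent in $L^2(\sigma)$, so their Gram determinant $D_k$ is positive. For these $k$, set
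\[
P_k(s):=\frac1{\sqrt{D_{k-1}D_k}}\,
\det\begin{bmatrix}
r_0&r_1&\dots&r_k\\
\vdots&\vdots&&\vdots\\
r_{k-1}&r_k&\dots&r_{2k-1}\\
1&s&\dots&s^k
\end{bmatrix}.
\]
The determinant has leading coefficient $D_{k-1}$. Its integral against $s^j\,d\sigma(s)$ is $0$ for $j<k$ and $D_k$ for $j=k$. Hence the $P_k$ are orthonormal in $L^2(\sigma)$, and $\deg P_k=k$. Putting $s=0$ shows that $P_k(0)^2$ is the $k$-th term of \eqref{series}. The indicator function $\chi_{\{0\}}$ has squared norm $a$ and Fourier coefficients $aP_k(0)$.

{\it Case 1: $m=\infty$.} If $S=\infty$, Bessel's inequality $\sum_k a^2P_k(0)^2\le a$ forces $a=0$. If $S<\infty$, the series $f:=\sum_kP_k(0)P_k$ converges in $L^2(\sigma)$. The identity $\int pf\,d\sigma=p(0)$ holds for each $p=P_k$, hence for every polynomial $p$. By the Cauchy--Schwarz inequality $e^{\varepsilon s}f(s)$ is $\sigma$-integrable, so
\[
F(z):=\int e^{-zs}f(s)\,d\sigma(s)
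\]
is holomorphic for $\operatorname{Re}z>-\varepsilon$. We have $F(0)=1$ and $F^{(j)}(0)=\int(-s)^jf\,d\sigma=0$ for $j\ge1$. Thus $F\equiv1$. Letting $z\to+\infty$ along the real axis, we get by dominated convergence
\[
1=\int\chi_{\{0\}}f\,d\sigma=\sum_kaP_k(0)^2=aS.
\]

{\it Case 2: $m<\infty$,} say $\sigma=\sum_{j=1}^mw_j\delta_{t_j}$. The matrices defining $D_{k-1}$ and $H_k$ are $V\operatorname{diag}(w_j)V^{\mathsf T}$ and $V\operatorname{diag}(w_jt_j)V^{\mathsf T}$, where $V=[t_j^i]_{0\le i<k,\,1\le j\le m}$. Therefore
\[
D_m=0,\qquad H_m=t_1\dotsm t_m\,D_{m-1},\qquad H_k=0\quad(k>m).
\]
If $a=0$, then $H_m\ne0$, so the term $k=m$ of \eqref{series} is infinite. If $a>0$, all terms with $k\ge m$ vanish. Since $P_0,\dots,P_{m-1}$ is an orthonormal basis of $L^2(\sigma)$, Parseval's identity then gives $a^2S=a$.
\end{proof}

\section{A characterization of discreteness through the masses of atoms}\label{sec3}

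We first recall a standard fact. If $g\ge0$ is measurable on $\mathbb M(X)\times X^k\times X$, then $\int g(\eta,x,y)\,d\eta(y)$ is measurable in $(\eta,x)$. (This is clear for indicators of product sets. Apply the monotone class theorem with $y$ restricted to $\Lambda_l$, and let $l\to\infty$.) In particular, $\eta(\{x\})=\int\chi_{\{x=y\}}\,d\eta(y)$ is jointly measurable. Hence all integrals below are well defined, and $\mathbb K(X)$ is measurable by \eqref{cone}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\in\mathbb N$, $\Delta\in\mathcal B_c(X^{(n)}_{\widehat0})$ and $i_1,\dots,i_n\in\mathbb Z_+$. In the set which defines $M_{i_1+1,\dots,i_n+1}(\Delta)$, each coordinate $x_j$ is followed by $i_j$ coordinates that must equal $x_j$. Integrating one of these against $\eta$ gives the factor $\eta(\{x_j\})$. So, by Tonelli's theorem and with $0^0:=1$,
\begin{equation}\label{key}
M_{i_1+1,\dots,i_n+1}(\Delta)=\E\int_\Delta\eta(\{x_1\})^{i_1}\dotsm\eta(\{x_n\})^{i_n}\,d\eta^{\otimes n}(x_1,\dots,x_n).
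\end{equation}
This says that the numbers $\xi^\Delta_{\mathbf i}$ are the moments of the measure
\[
\xi_\Delta(A):=\frac1{n!}\,\E\int_\Delta\chi_A\big(\eta(\{x_1\}),\dots,\eta(\{x_n\})\big)\,d\eta^{\otimes n}(x_1,\dots,x_n)
\]
on $[0,\infty)^n$. The numbers $r_i^\Delta$ are then the moments of its first marginal, which we denote by $\sigma_\Delta$. The left-hand sides of \eqref{pos1} and \eqref{pos2} are therefore
\[
\int\Big|\sum_{\mathbf i}z_{\mathbf i}\,s_1^{i_1}\dotsm s_n^{i_n}\Big|^2d\xi_\Delta
\qquad\text{and}\qquad
\int s\,\Big|\sum_iz_is^i\Big|^2d\sigma_\Delta,
\]
and both are nonnegative.

Choose $\Lambda\in\mathcal B_c(X)$ with $\Delta\subset\Lambda^n$. By (C1),
\[
r_i^\Delta\le M^{(n+i)}(\Lambda^{n+i})\le C_\Lambda^{n+i}(n+i)!\le C_\Lambda^{n+i}(n+i)^n\,i!\,.
\]
Hence $\int e^{2\varepsilon s}\,d\sigma_\Delta=\sum_i(2\varepsilon)^ir_i^\Delta/i!$ is finite when $2\varepsilon C_\Lambda<1$. Lemma~\ref{atom} and the definitions of $\sigma_\Delta$ and $\eta_c$ now give
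\begin{equation}\label{formula}
\frac1{S(r^\Delta)}=\sigma_\Delta(\{0\})=\frac1{n!}\,\E\,\big(\eta_c\otimes\eta^{\otimes(n-1)}\big)(\Delta).
\end{equation}
For $n=1$ this is \eqref{mass}.

If $\mu(\mathbb K(X))=1$, then $\eta_c=0$ almost surely, and \eqref{formula} yields \eqref{div} for all $n$ and $\Delta$. Conversely, suppose that \eqref{div} holds for $n=1$ and all $l$. By \eqref{mass}, almost surely $\eta_c(\Lambda_l)=0$ for all $l$, that is, $\eta_c=0$. By \eqref{cone}, $\mu(\mathbb K(X))=1$.
\end{proof}

\section{Point processes and the a priori bounds}\label{sec4}

A random measure is a {\it simple point process} if almost surely $\eta$ is discrete and all its atoms have mass one. Describing point processes by the diagonal parts of their moments goes back to Krickeberg \cite{Krickeberg}. The criterion of this kind for a given random measure in \cite[Section~4]{KKL} follows from \eqref{key} alone, with neither (C1) nor (C2).

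\begin{corollary}
For a random measure $\mu$ with finite moments, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu$ is a simple point process;
\item[\rm(b)] $M_{i_1,\dots,i_n}=M_{1,\dots,1}$ for all $n$ and all $i_1,\dots,i_n\in\mathbb N$;
\item[\rm(c)] $M_1(\Lambda_l)=M_2(\Lambda_l)=M_3(\Lambda_l)$ for all $l$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (a) means that, almost surely, $\eta(\{x\})=1$ for $\eta$-almost all $x$. So (a) implies (b) by \eqref{key}, and (c) is a special case of (b). Finally, (c) implies (a) because, by \eqref{key},
\[
\E\int_{\Lambda_l}\big(\eta(\{x\})-1\big)^2\,d\eta(x)=M_3(\Lambda_l)-2M_2(\Lambda_l)+M_1(\Lambda_l).\qedhere
\]
\end{proof}

\begin{remark}
In Lemma~\ref{atom}, the implication from $S=\infty$ to $a=0$ did not use the exponential moment. Thus (ii) implies discreteness for every random measure with finite moments. For the opposite implication, (C1) cannot simply be omitted. Let $\eta=e^Z\delta_{x_0}$ with $Z$ standard normal, and let $x_0\in\Lambda$. Then $r_i^\Lambda=e^{(i+1)^2/2}$, and Vandermonde's formula gives
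\[
\frac{H_k}{D_{k-1}}=e^{k^2+k/2},\qquad\frac{D_k}{D_{k-1}}=e^{2k^2+2k+1/2}\prod_{j=1}^k(1-e^{-j}).
\]
The $k$-th term of \eqref{series} is $e^{-k-1/2}\prod_{j=1}^k(1-e^{-j})^{-1}$, so the series converges although $\eta$ is discrete.
\end{remark}

\begin{remark}
Condition (C2) does not follow from (C1), so Theorem~\ref{main} covers more random measures than \cite[Theorem~1]{KKL}. Let $X=[0,1]$, let $U$ be uniform on $(0,1)$, and let $N$ be independent of $U$ and equal to $k\in\mathbb Z_+$ with probability $2^{-k-1}$. Place unit masses at $N$ independent uniform points of $(0,U)$. Then (C1) holds, since $N$ has an exponential moment. The $n$-th factorial moment of $N$ is $n!$, so $M^{(n)}\big((0,t)^{(n)}_{\widehat0}\big)\ge t\,n!$ for $0<t<1$ and all $n$. This forces $C'_{(0,t)}\ge1$, whereas $(0,t)\downarrow\varnothing$ as $t\downarrow0$.
\end{remark}

\begin{remark}
In Theorem~\ref{main}, as in \cite[Theorem~1]{KKL}, the random measure is given. The construction of $\mu'$ in \cite{KKL} also yields a separate existence result, for positive definite sequences $(M^{(n)})$ not known beforehand to come from a random measure \cite[Section~4]{KKL}. That result is neither used nor reproved here.
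\end{remark}

\end{document}
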